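\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}: }
\newcommand{\pstep}[1]{\smallskip\noindent Proof of step #1: }

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\begin{center}
{\Large Injective cubic polynomials\\[2pt] and the Fueter--P\'olya theorem in dimension three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
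\end{center}

\part*{Introduction}

Let $d\geq 1$ and $P\in\R[X_1,\dots,X_d]$, and write $\N=\{0,1,2,\dots\}$. One calls $P$ a \emph{packing polynomial} if it induces a bijection from $\N^d$ onto $\N$. The basic example is Skolem's polynomial (\cite{skolem})
$$S_d=\sum_{i=1}^d\binom{X_1+\dots+X_i+i-1}{i},$$
which for $d=2$ is Cantor's pairing function. Further examples were built by Chowla (\cite{chowla}), Lew (\cite{lew}), Morales and Lew (\cite{ml}), S\'anchez-Flores (\cite{sanchez}), and Morales and Arredondo (\cite{ma}).

A packing polynomial in $d$ variables has degree at least $d$ (\cite{lew}). In 1923 Fueter and P\'olya (\cite{fp}) proved that $S_2(X_1,X_2)$ and $S_2(X_2,X_1)$ are the only quadratic ones in two variables. Elementary proofs were given by Vsemirnov (\cite{vsemirnov}, see also \cite{nathanson}). The packing polynomials of minimal degree have not been determined in any higher dimension. The expected answer is part of a conjecture of Morales and Arredondo (\cite{ma}, see \cite[\S 1]{szudzik}), according to which every packing polynomial is a composition of the diagonal polynomials of S\'anchez-Flores. It predicts that the number of packing polynomials of degree $d$ in $d$ variables is
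\begin{equation}\label{count}
d!\,a(d),\qquad\text{where }a(1)=1,\quad a(d)=\sum_{i\mid d,\ i>1}(i-1)!\,a(d/i).
\end{equation}

Our main result settles the case $d=3$: {\bf up to the order of the variables, the polynomials of Skolem and Chowla are the only cubic bijections from $\N^3$ onto $\N$}. There are thus twelve, in agreement with (\ref{count}). We also show that the conjecture fails just beyond this case. If higher degrees are allowed it is false in every dimension $d\geq3$, and the number (\ref{count}) is too small for every composite $d$.

The classification starts from a statement about injectivity alone: a cubic polynomial which is injective on the lattice points of an open cone has, up to a constant, a {\bf cube} as its leading form. The same statement implies that no cubic polynomial is injective on $\Z^2$, so that the least degree of a polynomial injection $\Z^2\to\Z$ is four.

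The closest earlier result is due to Lew, Morales and S\'anchez-Flores (\cite{lms}). They found the same two polynomials under the hypothesis that $P$ is diagonal, that is, that $P$ numbers the planes $x_1+x_2+x_3=k$ one after the other. Fetter, Arredondo and Morales (\cite{fam}) treated the diagonal polynomials in four variables. The diagonal hypothesis makes the problem finite in each dimension. Without it the leading form is unknown, and even once it is known the planes may be interleaved (see Example \ref{interleaved}). In two variables, Lew and Rosenberg (\cite{lr}) excluded packing polynomials of degrees three and four.

Some of our tools have precedents. The density argument of Proposition \ref{leading} goes back to \cite{fp} and \cite{lew}. Gjaldb{\ae}k (\cite{gjaldbaek}) proved the quadratic analogue of our statement on injectivity. Conics of Pell type were used by Lehmer (\cite{lehmer}) and Beukers (\cite{beukers}) to produce integral points on cubic surfaces. Matching the end of one row of lattice points with the beginning of another is the method by which Stanton (\cite{stanton}) and Brandt and Gjaldb{\ae}k (\cite{bg}) classified the quadratic packing polynomials of plane sectors. The proofs below are self-contained, apart from the solubility of Pell's equation and the usual bound for the number of divisors.

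\part*{Plan}

\noindent Statements of the main results.\\
Some remarks.\\
Lemmas on polynomials of small degree.\\
Proof of Theorems \ref{cube} and \ref{plane}.\\
Normal form of a cubic packing polynomial.\\
Walls and partners.\\
Proof of Theorem \ref{main}.\\
Proof of Theorems \ref{alld} and \ref{composite}.

\part*{Statements of the main results}

\noindent{\bf Convention}: a \emph{cone} is a nonempty open subset $C$ of $\R^d$ which is stable under multiplication by positive real numbers. A polynomial is \emph{injective on $C$} if its restriction to $C\cap\Z^d$ is injective.

\begin{notation}
$P_j$ denotes the homogeneous part of degree $j$ of a polynomial $P$. For $h\in\R^d$ we put $\p_h=\sum_i h_i\,\p/\p X_i$.
\end{notation}

We begin with the result on injectivity.

\begin{theo}\label{cube}
Let $d\geq2$ and let $P\in\Q[X_1,\dots,X_d]$ have degree $3$. Suppose that $P$ is injective on a cone.\\
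Then $P_3=cL^3$, where $c\in\Q$ and $L$ is a linear form with rational coefficients.
\end{theo}

On the whole plane one can say more.

\begin{theo}\label{plane}
No polynomial of $\Q[X_1,X_2]$ of degree at most $3$ is injective on $\Z^2$.\\
The least degree of a polynomial injection $\Z^2\to\Z$ is $4$.
\end{theo}

\begin{notation}
Chowla's polynomial in three variables is
$$\chi_3=\binom{X_1+X_2+X_3+3}{3}-1-\binom{X_2+X_3+1}{2}-X_3 .$$
\end{notation}

Here is the Fueter--P\'olya theorem in dimension three.

\begin{theo}\label{main}
Let $P\in\R[X_1,X_2,X_3]$. The following are equivalent:\\
i) $P$ is a packing polynomial of degree at most $3$;\\
ii) $P$ is obtained from $S_3$ or from $\chi_3$ by permuting the variables.\\
There are exactly twelve such polynomials.
\end{theo}

The last two results require a definition.

\begin{defi}
A packing polynomial $D$ in $r$ variables is \emph{diagonal} if $D(x)<D(y)$ whenever $x,y\in\N^r$ and $\sum x_i<\sum y_i$.\\
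The \emph{nested} polynomials form the smallest family such that:\\
a) each variable $X_i$ is nested;\\
b) if $D$ is diagonal in $r\geq2$ variables, and $Q_1,\dots,Q_r$ are nested polynomials in pairwise disjoint sets of variables, then $D(Q_1,\dots,Q_r)$ is nested.
\end{defi}

The polynomials of Morales and Arredondo are nested, and $d!\,a(d)$ of those in $d$ variables have degree $d$.

\begin{theo}\label{alld}
For every $d\geq3$ there is a packing polynomial in $d$ variables which is not nested. For $d=3$ one may take the quartic
$$S_2\bigl(X_1+X_2,\ (X_1+X_2+1)X_3+X_1\bigr).$$
\end{theo}

\begin{theo}\label{composite}
Let $d$ be a composite integer.\\
Then there is a packing polynomial of degree $d$ in $d$ variables which is not nested. In particular there are more than $d!\,a(d)$ packing polynomials of degree $d$ in $d$ variables.
\end{theo}

\part*{Some remarks}

\begin{rem}
Two parts of the Morales--Arredondo conjecture are not decided here. One is the case $d=2$ in arbitrary degree, which is the original conjecture of Fueter and P\'olya. The other is the count (\ref{count}) for primes $d\geq5$.
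\end{rem}

\begin{rem}
Theorem \ref{cube} does not extend to degree $4$. The polynomial $S_2(S_2(X_1,X_2),S_2(X_3,X_4))$ is injective on $\N^4$, and its leading form is $\frac18\bigl((X_1+X_2)^2+(X_3+X_4)^2\bigr)^2$.
\end{rem}

Theorem \ref{main} implies that cubic packing polynomials on $\N^3$ are diagonal. The next example shows that this depends on the lattice, and not only on the triangular shape of the octant.

\begin{ex}\label{interleaved}
Let $F(k)=k(k^2+3k+5)/3$. The polynomial $F(k)+(k+1)u-w$ is a bijection from $\{(k,u,w)\in\Z^3\mid 0\leq w\leq k-|u|\}$ onto $\N$, and it interleaves the planes $k=\text{constant}$.
\end{ex}

\pf For fixed $(k,u)$ the values form the integer interval $J(k,u)$ with $k-|u|+1$ elements and largest element $F(k)+(k+1)u$. Using $F(k+1)-F(k)=k^2+3k+3$, one checks that each interval in the list
$$J(k,0),\ J(k+1,-k-1),\ J(k,1),\ J(k+1,-k),\ \dots,\ J(k,k),\ J(k+1,-1),\ J(k+1,0)$$
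begins immediately after the preceding one ends. Finally $J(0,0)=\{0\}$.

\part*{Lemmas on polynomials of small degree}

Let $P$ have degree at most $3$. Taylor's formula gives
\begin{equation}\label{taylor}
P(w+\lambda h)-P(w-\lambda h)=2\lambda\bigl(\p_hP(w)+\lambda^2P_3(h)\bigr).
\end{equation}
If $\p_hP(m)=0$, the last factor vanishes at $(w,\lambda)=(m,0)$. The next lemma obtains zeros with $\lambda\neq0$ from this trivial one.

\begin{lemma}\label{pell}
Let $P\in\Z[X_1,\dots,X_d]$ have degree at most $3$, and let $m,h,v\in\Z^d$ with $\p_hP(m)=0$. Put
$$a=\p_hP_3(v),\qquad b=P_3(h),\qquad A=\p_v\p_hP(m).$$
Let $x,y\in\Z$ satisfy $x^2+aby^2=1$.\\
Then $P$ takes the same value at the two lattice points $m-Aby^2v\pm Axy\,h$.
\end{lemma}

\pf We have $\p_hP(m+tv)=At+at^2$. For $t=-Aby^2$ and $\lambda=Axy$,
$$At+at^2+b\lambda^2=A^2by^2(-1+aby^2+x^2)=0 .$$
Apply (\ref{taylor}) with $w=m+tv$.

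\begin{lemma}\label{hessian}
Let $f\in\Q[X_1,X_2]$ be a cubic form which cannot be written $cL^3$ with $c$ and $L$ rational. Then the Hessian determinant of $f$ is not the zero polynomial.
\end{lemma}

\pf A triple root of $f$ would be fixed by the Galois group, hence rational. So $f$ has two or three distinct roots, and over $\mathbb C$ it is equivalent to $X_1^2X_2$ or to $X_1^3+X_2^3$. These forms have Hessian determinants $-4X_1^2$ and $36X_1X_2$.

\begin{lemma}\label{nonsquare}
Let $Q\in\Z[X]$ have degree $2$, positive leading coefficient and nonzero discriminant. Then $Q(j)$ is a non-square for infinitely many $j\in\N$.
\end{lemma}

\pf Otherwise $\sqrt{Q(j+1)}-\sqrt{Q(j)}$ is an integer for large $j$. This sequence converges, so it is eventually constant. Then $Q$ is the square of a polynomial of degree $1$, and its discriminant vanishes.

\begin{lemma}\label{sequences}
Let $G,G_1,\dots,G_n\in\R[X]$ be cubic polynomials with the same positive leading coefficient. Suppose that for every large integer $k$ there are $i$ and $k'\in\N$ with $G(k)=G_i(k')$.\\
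Then $G(X)=G_i(X+j)$ for some $i$ and some $j\in\Z$.
\end{lemma}

\pf The equality $G(k)=G_i(k')$ gives $|k^3-k'^3|\ll k^2+k'^2$, so $k'-k$ is bounded. Some pair $(i,k'-k)$ therefore occurs for infinitely many $k$.

\part*{Proof of Theorems \ref{cube} and \ref{plane}}

In both proofs we clear denominators and assume that $P$ has integer coefficients.

\medskip\noindent{\bf Proof of Theorem \ref{cube}}

\noindent Let $P$ be injective on the cone $C$, and put $f=P_3$. In the first three steps we suppose that $d=2$ and that $f$ is not of the form $cL^3$, and we reach a contradiction.

Let $H$ be the Hessian determinant of $f$. By the symmetry of third derivatives, the Hessian matrix of the quadratic form $\p_hf$ is that of $f$ at the point $h$. Thus $\p_hf$ is nondegenerate if and only if $H(h)\neq0$.

\step1 there exist $m,h,v\in\Z^2$ such that $\p_hP(m)=0$, $H(h)\neq0$ and, in the notation of Lemma \ref{pell},
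\begin{equation}\label{open}
ab<0,\qquad Ab<0,\qquad |b|\,v\pm\sqrt{-ab}\;h\in C .
\end{equation}

\pstep1 put $\eta=(-\p f/\p X_2,\ \p f/\p X_1)$. The Jacobian determinant of $\eta$ is $H$, which is nonzero by Lemma \ref{hessian}. So the image of $\eta$ has interior points, and the polynomials $f\circ\eta$ and $H\circ\eta$ are nonzero. Choose $u\in C\cap\Z^2$ such that $h_0=\eta(u)$ satisfies $f(h_0)H(h_0)\neq0$.

The form $Q=\p_{h_0}f$ is nondegenerate and $Q(u)=0$. Its differential at $u$, namely $\ell(v)=\p_vQ(u)$, is therefore a nonzero linear form with kernel $\R u$. In particular $Q$ takes both signs in every neighbourhood of $u$. Choose $v_0\in\Q^2$ with $f(h_0)Q(v_0)<0$, so close to $u$ that
$$|f(h_0)|\,v_0\pm\sqrt{-f(h_0)Q(v_0)}\;h_0\in C .$$
Since $Q(v_0)\neq0$, we have $v_0\notin\R u$ and so $\ell(v_0)\neq0$. Choose $\epsilon=\pm1$ with $\epsilon f(h_0)\ell(v_0)<0$.

For an integer $n\geq1$ put
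$$m_n=\epsilon nu,\qquad h_n=n^{-2}\Bigl(-\frac{\p P}{\p X_2}(m_n),\ \frac{\p P}{\p X_1}(m_n)\Bigr).$$
The point $m_n$ need not lie in $C$. We have $\p_{h_n}P(m_n)=0$ and, as $n\to\infty$,
$$h_n\to h_0,\qquad n^{-1}\p_{v_0}\p_{h_n}P(m_n)\to\epsilon\,\ell(v_0).$$
For large $n$ the triple $(m_n,h_n,v_0)$ thus has all the required properties, except that $h_n$ and $v_0$ are only rational. These properties are preserved when $h$ or $v$ is multiplied by a positive number, so we can clear denominators.

\step2 we may assume in addition that $-ab$ is not a square.

\pstep2 let $v'\in\Z^2$ be independent of $v$. The conditions (\ref{open}) are open in $v$ and invariant under positive scaling, so they hold for $jv+v'$ when $j$ is large. The polynomial $j\mapsto -b\,\p_hf(jv+v')$ has leading coefficient $-ab>0$. Its discriminant is nonzero because $\p_hf$ is nondegenerate. By Lemma \ref{nonsquare} we can replace $v$ by a suitable $jv+v'$.

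\step3 conclusion for $d=2$.

\smallskip\noindent Pell's equation $x^2+aby^2=1$ has solutions in positive integers with $y\to\infty$, and for these $x/y\to\sqrt{-ab}$. The two points of Lemma \ref{pell} are distinct, since $A\neq0$ and $h\neq0$. After division by $|A|y^2$ they tend to the two vectors $|b|v\pm\sqrt{-ab}\,h$ of $C$, because $Ab<0$. For large $y$ both points therefore lie in $C$. This contradicts injectivity.

\step4 conclusion for $d\geq3$.

\smallskip\noindent Choose $u\in C\cap\Z^d$ with $f(u)\neq0$, and let $w\in\Z^d\setminus\R u$. The cubic polynomial $(s,t)\mapsto P(su+tw)$ is injective on the cone $\{(s,t)\mid su+tw\in C\}$. By the case $d=2$,
$$f(su+tw)=f(u)\bigl(s+L(w)t\bigr)^3$$
for some number $L(w)$. The coefficient of $s^2t$ shows that $L(w)=\p_wf(u)/(3f(u))$, which is a rational linear form in $w$. Taking $s=0$ gives $f=f(u)L^3$.

\medskip\noindent{\bf Proof of Theorem \ref{plane}}

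\noindent Suppose that $P$ is injective on $\Z^2$. If $\deg P\leq2$, choose $h\in\Z^2\setminus\{0\}$ with $\p_hP(0)=0$. Then $P(h)=P(-h)$ by (\ref{taylor}), a contradiction.

Suppose now that $\deg P=3$. By Theorem \ref{cube}, $P_3=cL^3$. Choose $v\in\Z^2\setminus\{0\}$ with $L(v)=0$. Then $\p_vP$ has degree at most $1$, and $\p_hP_3(v)=0$ for every $h$. Lemma \ref{pell} with $x=y=1$ shows that, for $m\in\Z^2$ and $h\in\Z^2\setminus\{0\}$,
\begin{equation}\label{implies}
\p_hP(m)=0\ \Longrightarrow\ \p_h\p_vP=0 .
\end{equation}

$\star$ Suppose that $\p_vP$ is not constant. The $h$ with $\p_h\p_vP=0$ then form a line $\R h_1$, where $h_1\in\Z^2\setminus\{0\}$. For every $m\in\Z^2$ there is a nonzero integer vector $h$ with $\p_hP(m)=0$, so (\ref{implies}) gives $\p_{h_1}P(m)=0$. Hence $P$ is invariant under translation by $h_1$, a contradiction.

$\star$ Suppose that $\p_vP$ is a constant $\ga$, necessarily a nonzero integer. Let $w\in\Z^2\setminus\R v$. We have $P(\ga w)-P(0)=\ga t$ with $t\in\Z$. Then $P(\ga w)=P(tv)$, again a contradiction.

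Finally $x\mapsto2x^2+x$ is an injection of $\Z$ into $\N$. So the quartic $S_2(2X_1^2+X_1,\,2X_2^2+X_2)$ is an injection of $\Z^2$ into $\Z$.

\part*{Normal form of a cubic packing polynomial}

From here until the end of the proof of Theorem \ref{main}, $P$ is a packing polynomial in three variables, of degree at most $3$. By Newton's interpolation formula, $P$ has rational coefficients and $P(\Z^3)\subset\Z$. We put $k=X_1+X_2+X_3$.

\begin{prop}\label{leading}
We have $P_3=k^3/6$.
\end{prop}

\pf For large $R$ the cube $[0,R]^3$ contains at least $R^3$ lattice points, so the values of $P$ there cannot all be $O(R^2)$. Hence $\deg P=3$. By Theorem \ref{cube} we can write $P_3=cL^3$, where $c>0$ and $L=\sum w_iX_i$ has coprime integer coefficients. Since $P\geq0$ on the lattice points of the positive axes, all $w_i$ are nonnegative.

Suppose that $w_1=0$, and fix $B>c(w_2+w_3)^3$. The box $[0,BR]\times[0,R]^2$ contains at least $BR^3$ lattice points, at which $0\leq P\leq c(w_2+w_3)^3R^3+O(R^2)$. This contradicts injectivity. So all $w_i$ are positive.

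It follows that the number of $m\in\N^3$ with $P(m)\leq T$ is asymptotic to the volume $T/(6cw_1w_2w_3)$. As $P$ is a bijection, $6cw_1w_2w_3=1$. The third differences $6cw_i^3$ of $P$ are integers and the $w_i$ are coprime, so $6c$ is an integer. Therefore $6c=w_1=w_2=w_3=1$.

\begin{prop}\label{direction}
There are a primitive vector $e\in\Z^3$ with $k(e)=0$ and an integer $\ga\geq1$ such that $\p_eP=\ga$.
\end{prop}

\pf Let $V=\{h\in\Q^3\mid k(h)=0\}$, and let $B(h,m)=\p_hP_2(m)$, which is bilinear. For $h\in V$ we have $P_3(h)=0$ and
$$\p_hP(m)=B(h,m)+P_1(h).$$
Suppose that the map $m\mapsto B(\cdot,m)$ from $\Q^3$ to the dual of $V$ is onto. Then there is $m_*\in\Q^3$ such that $\p_hP(m)=B(h,m-m_*)$ for all $h\in V$ and all $m$. Choose $m\in\Z^3$ such that $v=m-m_*$ has positive coordinates. As $\dim V=2$, there is a nonzero $h\in V\cap\Z^3$ with $B(h,v)=0$. Then $\p_hP(m+tv)=0$ for all $t$, and (\ref{taylor}) gives
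$$P(m+tv+h)=P(m+tv-h).$$
For large $t$ with $tv\in\Z^3$ both points lie in $\N^3$, a contradiction.

So the map is not onto, and some primitive $e\in V\cap\Z^3$ satisfies $B(e,\cdot)=0$. Then $\p_eP$ is a constant. It equals $P(m+e)-P(m)$, so it is a nonzero integer. Replacing $e$ by $-e$ if necessary, we make it positive.

\begin{notation}
After permuting the variables we are in one of two cases:
$$\text{(I)}\quad e=(1,-1,0);\qquad\qquad\text{(II)}\quad e_1e_2>0,\ \text{ so that }|e_3|=|e_1|+|e_2| .$$
Put $M=e_1X_2-e_2X_1$. In case (I), $M=X_1+X_2$. The forms $k$ and $M$ are a basis of the linear forms vanishing at $e$. As $\p_eP_2=0$, we can write
$$P=\frac{k^3}{6}+\al M^2+\be kM+\be'k^2+P_1+P(0),\qquad P_1(e)=\ga .$$
\end{notation}

\begin{rem}\label{notboth}
We have $(\al,\be)\neq(0,0)$. Otherwise the values of $P$ at the $\binom{K+2}{2}$ points of $\N^3$ where $k=K$ would lie in an interval of length $O(K)$.
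\end{rem}

\part*{Walls and partners}

Along each line of direction $e$, the values of $P$ on $\N^3$ form a finite progression of difference $\ga$. We compare the points where these progressions begin with the points just beyond their ends.

\begin{notation}
Put $\mathcal I=\N^3\setminus(\N^3+e)$ and $\mathcal O=(\N^3+e)\setminus\N^3$.
\end{notation}

\begin{lemma}\label{boundary}
The polynomial $P$ is injective on $\mathcal I$ and on $\mathcal O$, and
$$P(\mathcal I)=\{0,\dots,\ga-1\}\sqcup P(\mathcal O).$$
\end{lemma}

\pf $P$ is a bijection from $\N^3$ onto $\N$, and from $\N^3+e$ onto $\N+\ga$. Remove from both the part $\N^3\cap(\N^3+e)$.

\begin{defi}
A point of $\mathcal I$ and a point of $\mathcal O$ are \emph{partners} if $P$ has the same value at both.\\
Let $\Pi_{i,r}=\{x\in\Z^3\mid x_i=r\}$. We call it an \emph{entry wall} if $0\leq r<e_i$, and an \emph{exit wall} if $e_i\leq r<0$. Its \emph{index} is $i$.\\
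A point of a wall is \emph{interior} if its two other coordinates are at least $\max_l|e_l|$.
\end{defi}

There are finitely many walls. The entry walls cover $\mathcal I$ and the exit walls cover $\mathcal O$. The interior points of an entry wall lie in $\mathcal I$, and those of an exit wall lie in $\mathcal O$. By Lemma \ref{boundary}, all points of $\mathcal I\cup\mathcal O$ except $\ga$ of them have a partner, which is unique.

A point of a given wall is determined by $k$ and $M$. Each wall has $K^2/2+O(K)$ interior points with $k\leq K$. We say that a property holds for \emph{almost every} interior point if it fails for only $o(K^2)$ of these.

On $\mathcal I\cup\mathcal O$ the coordinates are bounded below, so $M=O(|k|+1)$ and $P=k^3/6+O(k^2+1)$. As in Lemma \ref{sequences}, it follows that $k(m')-k(m)$ is bounded for partners $m,m'$. In the next two propositions $k,M$ denote the values at $m$ and $k',M'$ the values at $m'$.

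\begin{prop}\label{curved}
Suppose that $\al\neq0$, and put $W=M+\be k/(2\al)$. For each $i$ with $e_i\neq0$ define $s_i,t_i\in\Q$ by
$$P_1=\ga X_i/e_i+2\al s_iW+t_ik .$$
Then almost every interior point $m$ of a wall $\Pi_{i,r}$ has a partner $m'$ such that, for every wall $\Pi_{l,r'}$ of the other type containing $m'$,
$$t_l=t_i,\qquad k'=k,\qquad W(m')+s_l=\pm\bigl(W(m)+s_i\bigr).$$
\end{prop}

\pf Write $P_2=\al W^2+\be''k^2$. On $\Pi_{i,r}$ we have
$$P=\al(W+s_i)^2+F_{i,r}(k),\qquad F_{i,r}(X)=X^3/6+\be''X^2+t_iX+\text{constant}.$$
Fix one of the finitely many possibilities for $\Pi_{l,r'}$ and $j=k'-k$. Put $Y=W(m)+s_i$ and $Y'=W(m')+s_l$. These are rational numbers with bounded denominators, and $P(m)=P(m')$ reads
$$\al(Y-Y')(Y+Y')=\Delta(k),\qquad\text{where }\Delta(X)=F_{l,r'}(X+j)-F_{i,r}(X).$$
Suppose that the polynomial $\Delta$ is nonzero. Its roots account for finitely many $m$. For each other $k\leq K$, the divisor bound leaves $O(K^{1/2})$ possibilities for $Y$, hence for $m$. So these cases account for $O(K^{3/2})$ points in all.

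In the remaining cases $\Delta=0$. The coefficient of $X^2$ gives $j=0$, that of $X$ then gives $t_l=t_i$, and finally $Y'=\pm Y$.

\begin{prop}\label{ruled}
Suppose that $\al=0$, so that $\be\neq0$. For each $i$ with $e_i\neq0$ define $\ka_i,b_i\in\Q$ by
$$P_1=\ga X_i/e_i+\be\ka_iM+b_ik .$$
There are constants $c_i$ and $\theta_{il}$ with the following property. Almost every interior point $m$ of a wall $\Pi_{i,r}$ has a partner $m'$ such that, for every wall $\Pi_{l,r'}$ of the other type containing $m'$,
$$c_l+\frac{\ga r'}{e_l}=c_i+\frac{\ga r}{e_i},\qquad k'=k+\ka_i-\ka_l,\qquad M'=M-\frac{\ka_i-\ka_l}{2\be}\,k+\theta_{il}.$$
\end{prop}

\pf By Euclidean division,
$$X^3/6+\be'X^2+b_iX+P(0)=(X+\ka_i)R_i(X)+c_i,$$
where $R_i(X)=X^2/6+(\be'-\ka_i/6)X+\text{constant}$. On $\Pi_{i,r}$ we therefore have
$$P=(k+\ka_i)\bigl(\be M+R_i(k)\bigr)+c_i+\ga r/e_i .$$
Fix $\Pi_{l,r'}$ and $j=k'-k$, and consider the constants
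$$\delta=\ka_i-\ka_l-j,\qquad \omega=c_i+\ga r/e_i-c_l-\ga r'/e_l .$$
Put $z=k'+\ka_l$, $U=\be M+R_i(k)$ and $U'=\be M'+R_l(k')$. There is a fixed integer $n\geq1$ such that $U,U'\in n^{-1}\Z$. The equation $P(m)=P(m')$ reads
$$\delta U+\omega=z\,(U'-U).$$

$\star$ If $\delta\neq0$, then for a given large $k$ two possible values of $M$ differ by at least $|z|/(n|\delta\be|)\gg k$. As $M=O(k)$, this case accounts for $O(K)$ points.

$\star$ If $\delta=0$ and $\omega\neq0$, then $|z|\leq n|\omega|$. This case accounts for finitely many points.

$\star$ If $\delta=\omega=0$, the first two equalities of the statement hold, and $U'=U$ as soon as $z\neq0$. This gives the third equality, because
$$R_i(k)-R_l(k+j)=-\Bigl(\frac j3+\frac{\ka_i-\ka_l}{6}\Bigr)k+\text{constant}=-\frac{\ka_i-\ka_l}{2}\,k+\text{constant}.$$

\part*{Proof of Theorem \ref{main}}

The polynomials $S_3$ and $\chi_3$ are packing polynomials (\cite{skolem}, \cite{chowla}). They give the rank of a point for the lexicographic order on $(k,\,x_1+x_2,\,x_1)$ and on $(k,\,-x_2-x_3,\,-x_3)$ respectively. The six permutations of an injective function are distinct. On the plane $k=0$ the quadratic part of $S_3$ is $(X_1+X_2)^2/2$, while that of $\chi_3$ is $-(X_2+X_3)^2/2$. So ii) describes twelve distinct polynomials, and they satisfy i).

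Now let $P$ satisfy i). We keep the notation of the last two sections. The proof has five steps.

\step1 we have $\al\neq0$.

\pstep1 suppose that $\al=0$. By Remark \ref{notboth} we may apply Proposition \ref{ruled}.

$\star$ Case (I). The only walls are $\Pi_{1,0}$ and $\Pi_{2,-1}$, and
\begin{equation}\label{IO}
\begin{aligned}
\mathcal I&=\{(0,u,k-u)\mid 0\leq u\leq k\},\\
\mathcal O&=\{(u+1,-1,k-u)\mid 0\leq u\leq k\}.
\end{aligned}
\end{equation}
At these points $M=u$. Comparing the two expressions for $P_1$ gives $\ka_2-\ka_1=\ga/\be$. So for almost every interior point of $\Pi_{1,0}$ the partner satisfies
$$M'=u+\frac{\ga}{2\be^2}\,k+O(1).$$
But $M'\leq k'=k+O(1)$, and this fails for a positive proportion of the pairs $0\leq u\leq k\leq K$.

$\star$ Case (II). Fix a wall $\Pi$ of index $1$. The walls of the other type all have index $3$. The numbers $c_3+\ga r'/e_3$ are distinct, so the partners of almost all interior points of $\Pi$ lie on one wall $\Pi'$. There are $\gg K^2$ pairs $m,\ m+(0,1,-1)$ of interior points of $\Pi$ with $k\leq K$. We can thus choose such a pair for which both points satisfy the conclusion of the proposition.

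These two points have the same $k$, and their values of $M$ differ by $e_1$. By the proposition the same is true of their partners. But two points of $\Pi'$ with the same $k$ differ by a multiple of $(1,-1,0)$, and $M(1,-1,0)=e_3$. Hence $e_3$ divides $e_1$, which contradicts $0<|e_1|<|e_3|$.

\step2 we are in case (I), and
\begin{equation}\label{shape}
P=F(k)+g(X_1+X_2)+\ga X_1,\qquad g(X)=\frac{\ga}{2\nu}\,X(X+2-\nu),
\end{equation}
where $\nu$ is a nonzero integer and $F$ is a cubic polynomial with leading coefficient $1/6$.

\pstep2 apply Proposition \ref{curved}. In case (II), applying it to walls of index $1$ and $2$ gives $t_1=t_3=t_2$. Then
$$\ga\Bigl(\frac{X_i}{e_i}-\frac{X_3}{e_3}\Bigr)=2\al(s_3-s_i)W\qquad(i=1,2).$$
This is impossible, since the two forms on the left are linearly independent.

So we are in case (I), and the proposition gives $t_1=t_2$. Comparing the two expressions for $P_1$ we get $\ga M=2\al(s_2-s_1)W$. Hence $\be=0$, $W=M$, and $\nu:=s_2-s_1$ equals $\ga/(2\al)$. In particular $P=F(k)+g(M)+\ga X_1$, where $F$ is as stated and $g$ is quadratic with $g(0)=0$.

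For almost every interior point $(u+1,-1,k-u)$ of the exit wall, the partner is $(0,u',k-u')$ with $u'+s_1=\pm(u+s_2)$. As $u'\geq0$, the minus sign can occur only for bounded $u$. So $u'=u+\nu$ occurs for infinitely many values of $u$. It follows that $\nu$ is an integer and that
\begin{equation}\label{gshift}
g(X+\nu)=g(X)+\ga(X+1).
\end{equation}
The polynomial $g$ of (\ref{shape}) is the only solution of (\ref{gshift}) which vanishes at $0$.

\step3 we have $\nu=\pm1$.

\pstep3 by Lemma \ref{boundary}, (\ref{IO}) and (\ref{gshift}), we have the following identity of formal Laurent series in $q$:
$$\sum_{n=0}^{\ga-1}q^n=\sum_{k\geq0}\ \sum_{u=0}^k\bigl(q^{F(k)+g(u)}-q^{F(k)+g(u+\nu)}\bigr).$$
Let $E=\{1,\dots,\nu\}$ if $\nu>0$, and $E=\{\nu+1,\dots,0\}$ if $\nu<0$. The inner sum telescopes, and
\begin{equation}\label{telescope}
\sum_{n=0}^{\ga-1}q^n=\operatorname{sgn}(\nu)\sum_{k\geq0}\ \sum_{r\in E}\bigl(q^{F(k)+g(r-1)}-q^{F(k)+g(k+r)}\bigr).
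\end{equation}
All the exponents are values of $P$ on $\Z^3$, and they tend to $+\infty$ with $k$.

Fix $r\in E$. For large $k$ the term $q^{F(k)+g(k+r)}$ must be cancelled by a term $q^{F(k')+g(r'-1)}$. By Lemma \ref{sequences} there are $j\in\Z$ and $r'\in E$ with
$$F(X+j)-F(X)=g(X+r)-g(r'-1).$$
The coefficient of $X^2$ gives $j=\ga/\nu$, which does not depend on $r$. If $E$ contained two consecutive integers $r$ and $r+1$, then $g(X+r+1)-g(X+r)$ would be constant. This is false since $g$ is quadratic. So $|\nu|=1$.

\step4 put $G=F$ if $\nu=1$, and $G=F+g$ if $\nu=-1$. Then
\begin{gather}
G(X+\ga)=G(X)+\ga\binom{X+2}{2},\label{Gshift}\\
\{G(0),\dots,G(\ga-1)\}=\{0,\dots,\ga-1\}.\label{perm}
\end{gather}

\pstep4 for $\nu=1$ we have $g(k+1)-g(0)=\ga\binom{k+2}{2}$. For $\nu=-1$ we have $g(-1)-g(k)=\ga\binom{k+2}{2}$. In both cases (\ref{telescope}) becomes
$$\sum_{n=0}^{\ga-1}q^n=\sum_{k\geq0}\Bigl(q^{G(k)}-q^{G(k)+\ga\binom{k+2}{2}}\Bigr).$$
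By Lemma \ref{sequences}, $G(X)+\ga\binom{X+2}{2}=G(X+j)$ for some $j$, and the coefficient of $X^2$ gives $j=\ga$. The right-hand side then telescopes to $\sum_{k=0}^{\ga-1}q^{G(k)}$, which proves (\ref{perm}).

\step5 conclusion.

\smallskip\noindent Solving (\ref{Gshift}) gives
$$G(k)=\frac{t^3}{6}-\frac{\ga^2+3}{24}\,t+\text{constant},\qquad t=k+\frac{3-\ga}{2}.$$
Hence
\begin{align}
24\bigl(G(k+1)-G(k)\bigr)&=3(2k+4-\ga)^2-\ga^2-2,\label{d1}\\
12\bigl(G(k+2)-G(k)\bigr)&=3(2k+5-\ga)^2-\ga^2+1.\label{d2}
\end{align}
The polynomial $G$ takes integer values on $\Z$. Reducing (\ref{d1}) modulo $4$ and modulo $3$ shows that $\ga$ is prime to $6$.

Suppose that $\ga>1$. By (\ref{Gshift}) we have $G(-2)=G(\ga-2)$. So (\ref{d2}) with $k=-2$ and (\ref{perm}) give
$$\frac{(\ga-1)(\ga-2)}{6}=G(0)-G(\ga-2)\leq\ga-1 .$$
Thus $\ga\leq8$, and $\ga$ is $5$ or $7$. If $\ga=5$, (\ref{d1}) gives $G(3)=G(2)$. If $\ga=7$, (\ref{d2}) gives $G(5)=G(3)$. Both contradict (\ref{perm}).

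Therefore $\ga=1$, $G(0)=0$ and $G(X)=\binom{X+2}{3}$. We now return to (\ref{shape}).

$\star$ If $\nu=1$, then
$$P=\binom{k+2}{3}+\binom{X_1+X_2+1}{2}+X_1=S_3(X_1,X_2,X_3).$$

$\star$ If $\nu=-1$, then $g(X)=-X(X+3)/2$ and $F=G-g=\binom{X+3}{3}-1$, so
$$P=\binom{k+3}{3}-1-\binom{X_1+X_2+1}{2}-X_2=\chi_3(X_3,X_1,X_2).$$
This completes the proof of Theorem \ref{main}.

\part*{Proof of Theorems \ref{alld} and \ref{composite}}

\begin{lemma}\label{nested}
Let $P$ be a nested polynomial in $d$ variables, of degree $n$. Then:\\
1) $n\geq d$, and $P_n$ has nonnegative coefficients;\\
2) $P_n$ contains at least one monomial $X_i^n$;\\
3) if $n=d$, then $P_n$ contains all the monomials $X_i^n$.
\end{lemma}

\pf Let $D$ be diagonal in $r$ variables. If $x\in\N^r$ has coordinate sum $s$, then $\binom{s+r-1}{r}\leq D(x)<\binom{s+r}{r}$. Thus $D(x)=s^r/r!+O((s+1)^{r-1})$, and the leading form of $D$ is $(X_1+\dots+X_r)^r/r!$.

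We argue by induction, the case of a single variable being clear. Let $P=D(Q_1,\dots,Q_r)$, where $Q_i$ has $d_i$ variables and degree $n_i\geq d_i$. Let $\Sigma$ be the sum of the leading forms of those $Q_i$ which have the largest degree. The leading form of $P$ is $\Sigma^r/r!$, and $n=r\max n_i\geq\sum d_i=d$. This gives 1) and 2). If $n=d$, then $n_i=d_i=d/r$ for every $i$, and 3) follows from the induction hypothesis.

\begin{lemma}\label{division}
Let $a\geq2$. For $x\in\N^a$ and $z\in\N$ put $u=x_1+\dots+x_a$ and
$$B_a(x,z)=\binom{u+a-1}{a-1}\,z+S_a(x)-\binom{u+a-1}{a}.$$
Then $B_a$ has degree $a$, and $(x,z)\mapsto(u,B_a(x,z))$ is a bijection from $\N^{a+1}$ onto $\N^2$.
\end{lemma}

\pf The leading form of $B_a$ is $u^{a-1}z/(a-1)!$. Fix $u$ and let $n=\binom{u+a-1}{a-1}$. As $x$ runs through the $n$ points of $\N^a$ with coordinate sum $u$, the number $S_a(x)-\binom{u+a-1}{a}$ runs through $\{0,\dots,n-1\}$, because $S_a$ is diagonal. The result follows by Euclidean division by $n$.

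\medskip\noindent{\bf Proof of Theorem \ref{alld}}

\noindent We have $B_2(X_1,X_2,X_3)=(X_1+X_2+1)X_3+X_1$. Put
$$T_3=S_2(X_1+X_2,\,B_2),\qquad T_d=S_2(T_{d-1},X_d)\quad(d\geq4).$$
By Lemma \ref{division}, $T_d$ is a packing polynomial in $d$ variables. Its leading form is a constant multiple of a power of $(X_1+X_2)X_3$, so it contains no monomial $X_i^n$. By Lemma \ref{nested}, $T_d$ is not nested.

\medskip\noindent{\bf Proof of Theorem \ref{composite}}

\noindent Write $d=ab$ with $a,b\geq2$. Split the $d$ variables into a block $x$ of size $a$, a single variable $z$, a block $t$ of size $a-1$, and blocks $y^{(3)},\dots,y^{(b)}$ of size $a$. With $u=x_1+\dots+x_a$, put
$$P=S_b\bigl(S_a(u,t),\ B_a(x,z),\ S_a(y^{(3)}),\dots,S_a(y^{(b)})\bigr).$$
By Lemma \ref{division}, the $b$ arguments of $S_b$ define a bijection from $\N^d$ onto $\N^b$, so $P$ is a packing polynomial. Each argument has degree $a$ and a leading form with nonnegative coefficients, so $P$ has degree $d$. When all the variables other than $z$ are set to $0$, $P$ becomes $S_b(0,z,0,\dots,0)$, which has degree $b<d$. Hence $P$ does not contain $z^d$, and by Lemma \ref{nested} it is not nested.

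\end{document}
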